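# A short proof of the Soloveychik–Wiesel bound for Tyler's estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tyler's equation expresses the estimator as a weighted sample covariance matrix whose weights lie between its own extreme eigenvalues. This observation and one scalar Chernoff bound control the estimator's condition number. We deduce the Frobenius-norm bound of Soloveychik and Wiesel, with their constants, for $n\ge 1000p$ samples in dimension $p$. Their theorem is stated for all $n>p$. We show that it is false in that generality, so a hypothesis $n\ge Cp$ with $C>1$ is necessary. The same proof gives the optimal operator-norm bound of Lau and Ramachandran.

## 1. Introduction

### 1.1 The statement

Let $\Theta$ be a positive definite $p\times p$ matrix and let $n>p$. Let $x_1,\dots,x_n$ be independent angular central Gaussian vectors with shape $\Theta$. That is, each is distributed as $\Theta^{1/2}g/|\Theta^{1/2}g|$, where $g$ is standard Gaussian. Put
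$$
\Omega=\Theta^{-1},\qquad \underline\lambda=\lambda_{\min}(\Theta),\qquad \cos\phi=\frac{\operatorname{Tr}\Omega}{\sqrt p\,\|\Omega\|_F}\in(0,1].
$$
Tyler's estimator is the positive definite solution of
$$
T=\frac pn\sum_{i=1}^n\frac{x_ix_i^\top}{x_i^\top T^{-1}x_i},\qquad \operatorname{Tr}T^{-1}=\operatorname{Tr}\Omega. \tag{1}
$$
It exists and is unique almost surely [1, 2]. For $p=1$ it equals $\Theta$, so we assume $p\ge2$.

The main theorem of Soloveychik and Wiesel [3, Theorem 1] is the following assertion.

> **(SW)** For every $\theta\ge0$,
> $$\|T^{-1}-\Omega\|_F\le \frac{10\,\theta}{\underline\lambda\cos^2\phi}\,\frac{p+2}{\sqrt n},$$
> except with probability at most
> $$2\exp\Big(\frac{-\theta^2}{2(1+1.7\theta/\sqrt n)}\Big)+2p^2\exp\Big(\frac{-n\cos^2\phi}{77\ln(7p)(1+2/p)}\Big)\Big(1+\frac{15\cdot10^3(1+2/p)^4}{n^2\cos^8\phi}\Big). \tag{2}$$

### 1.2 Results

Define
$$
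V=\Theta^{-1/2}T\,\Theta^{-1/2},\qquad 
\Delta=\frac{\lambda_{\max}(V)-\lambda_{\min}(V)}{\lambda_{\max}(V)+\lambda_{\min}(V)}.
$$

**Theorem 1.** *For all $n>p$ and $0<\delta<1$,*
$$
\mathbb P(\Delta\ge\delta)\le 100^p\exp\Big(-\frac{n\delta^2}{20+30\delta^2}\Big).
$$

**Theorem 2.** *Let $n\ge1000p$. For every $\Theta$ and every $\theta\ge0$,*
$$
\|T^{-1}-\Omega\|_F\le\frac{10\,\theta}{\underline\lambda}\,\frac{p}{\sqrt n},
$$
*except with probability at most $\max\{2e^{-\theta^2/2},\,e^{-n/200}\}$. In particular, (SW) holds.*

The last sentence follows by direct comparison. The error bound is smaller than the one in (SW). The first term of (2) is at least $2e^{-\theta^2/2}$, and the second is at least $e^{-n/200}$ because $77\ln14>200$.

**Proposition 3.** *(SW) is false for $\Theta=I$, $\theta=1.4$ and $n=1.005p$, when $p$ is a sufficiently large multiple of $200$.*

Thus (SW) cannot be proved exactly as printed, and the hypothesis of Theorem 2 is necessary up to the value of the constant. We do not determine the smallest constant that can replace $1000$.

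Theorem 2 covers every case in which the argument of [3] applies. Lemma 4 of that paper needs the perturbation to have operator norm at most $1/6$. It is applied on a whole Frobenius sphere, of radius at least $10\theta(p+2)/\sqrt n$, in a hyperplane of symmetric matrices. Such a sphere contains a matrix of rank at most two, so the argument needs the unstated condition $n\ge1800\,\theta^2(p+2)^2$. Since (SW) is vacuous for $\theta\le1$, this is more restrictive than $n\ge1000p$.

### 1.3 Earlier proofs and what is new

- **Soloveychik and Wiesel [3]** expand the likelihood to second order. They use geodesic convexity, vector and matrix Bernstein inequalities, and moment formulas for ratios of quadratic forms.
- **Franks and Moitra [4]** prove that the sample defines a quantum expander. Geodesic strong convexity then gives relative Frobenius error $\varepsilon$ for $n\ge Cp^2/\varepsilon^2$. An operator-scaling theorem of Kwok, Lau and Ramachandran gives relative operator-norm error $\varepsilon$ for $n\ge Cp\log^2p/\varepsilon^2$.
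- **Lau and Ramachandran [5]** have the strongest previous result. They obtain relative operator-norm error $\varepsilon$ for $n\ge Cp/\varepsilon^2$, with failure probability $e^{-c\varepsilon^2n}$ and unspecified constants. They establish an "$\infty$-expansion" property by a union bound over subsets of a Gaussian sample and transfer it to the sphere. They then show that it persists along a frame-scaling gradient flow and makes the flow converge quickly.

The main novelty here is the proof, which tests equation (1) on just two vectors. It uses no likelihood, Hessian, gradient flow, scaling theorem or matrix concentration inequality. The explicit constants at the threshold $n\asymp p$ and the counterexample also appear to be new.

The ingredients have familiar sources. The whitening step is standard [3, 4, 5]. Comparing the two extreme eigenvectors imitates Dobrushin's oscillation bound for Markov chains, and the contraction it exploits is closely related to the $\infty$-expansion of [5]. The random test vectors are a variant of the usual volumetric net argument. Inequality (6) is the classical Kantorovich computation.

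## 2. Proof of Theorem 1

The vectors $u_i=\Theta^{-1/2}x_i/|\Theta^{-1/2}x_i|$ are independent and uniform on the unit sphere, and (1) becomes
$$
V=\frac pn\sum_{i=1}^n w_i\,u_iu_i^\top,\qquad w_i=\frac1{u_i^\top V^{-1}u_i}. \tag{3}
$$
Neither (3) nor $\Delta$ changes when $V$ is rescaled. In this section we may therefore assume that the extreme eigenvalues of $V$ are $1\pm\Delta$, with unit eigenvectors $e_\pm$. Each $w_i$ lies between these eigenvalues, so
$$
|w_i-1|\le\Delta. \tag{4}
$$

For unit vectors $a,b$, put $Z_i=\frac p2\big(\langle a,u_i\rangle^2-\langle b,u_i\rangle^2\big)$, and let $E(a,b)$ be the event
$$
\Big|\frac1n\sum_i Z_i\Big|+\frac\delta n\sum_i|Z_i|\ \ge\ \frac{79}{81}\,\delta .
$$

**Step 1. If $\Delta\ge\delta$, then $E(a,b)$ occurs whenever $\langle a,e_+\rangle^2\ge\frac{80}{81}$ and $\langle b,e_-\rangle^2\ge\frac{80}{81}$.**

For such vectors, $a^\top Va\ge1+\frac{79}{81}\Delta$ and $b^\top Vb\le1-\frac{79}{81}\Delta$. By (3) and (4),
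$$
\frac{79}{81}\Delta\le\frac{a^\top Va-b^\top Vb}2=\frac1n\sum_i w_iZ_i\le\Big|\frac1n\sum_i Z_i\Big|+\frac\Delta n\sum_i|Z_i|.
$$
Multiply by $\delta/\Delta\le1$.

**Step 2. For fixed $a,b$,**
$$
\mathbb P(E(a,b))\le2\exp\Big(-\frac{n\delta^2}{20+30\delta^2}\Big). \tag{5}
$$

The matrix $aa^\top-bb^\top$ has trace zero, rank at most two and operator norm at most one. By rotation invariance, $Z_i$ is therefore distributed as $cZ$ for some $c\in[0,1]$, where
$$
Z=\frac p2\,\frac{g_1^2-g_2^2}{|g|^2}
$$
and $g$ is standard Gaussian in $\mathbb R^p$. The event only grows with $c$, so we may take $c=1$.

Put $Y=Z+\delta|Z|$. Polar coordinates for $(g_1,g_2)$ give
$$
\frac{|g|^2}{p}\,Y=\xi h,\qquad h=\cos\psi+\delta|\cos\psi|,
$$
where $\xi$ is exponential with mean one and $\psi$ is an independent uniform angle. Note that
$$
\mathbb Eh=\frac{2\delta}\pi,\qquad \mathbb Eh^2=\frac{1+\delta^2}2,\qquad h\le1+\delta.
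$$

Take $s=\delta/(3+\delta+4\delta^2)$, so that $1-s(1+\delta)=3s(1+\delta^2)/\delta>0$. The factor $|g|^2/p$ has mean one and is independent of $Y$. Jensen's inequality and the identity $\frac1{1-x}=1+x+\frac{x^2}{1-x}$ give
$$
\mathbb Ee^{sY}\le\mathbb Ee^{s\xi h}=\mathbb E\frac1{1-sh}
\le1+\frac{2s\delta}\pi+\frac{s^2(1+\delta^2)}{2(1-s(1+\delta))}
=1+s\delta\Big(\frac2\pi+\frac16\Big).
$$
Since $Z$ is symmetric and $\frac{79}{81}>\frac2\pi+\frac13$, Markov's inequality yields
$$
\mathbb P(E(a,b))\le2e^{-\frac{79}{81}ns\delta}\big(\mathbb Ee^{sY}\big)^n\le2e^{-ns\delta/6}
=2\exp\Big(-\frac{n\delta^2}{18+6\delta+24\delta^2}\Big).
$$
This implies (5), because $6\delta\le2+6\delta^2$.

**Step 3. Choose $a,b$ at random.**

For a fixed unit vector $e$ and a uniform unit vector $a$,
$$
\mathbb P\big(\langle a,e\rangle^2\ge\tfrac{80}{81}\big)\ge2\cdot10^{-p}.
$$
To see this, take $a$ to be the direction of a uniform point in the unit ball. With probability $2\cdot10^{-p}$, that point lies within $\frac1{10}$ of one of $\pm\frac9{10}e$. In that case the sine of its angle with $e$ is at most $\frac19$.

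Now draw $a,b$ uniformly, independently of each other and of the data. Conditioning on the data and using Step 1 gives the first inequality below. Conditioning on $a,b$ and using Step 2 gives the second:
$$
4\cdot100^{-p}\;\mathbb P(\Delta\ge\delta)\le\mathbb P(E(a,b))\le2\exp\Big(-\frac{n\delta^2}{20+30\delta^2}\Big).\qquad\blacksquare
$$

## 3. Proof of Theorem 2

**From $\Delta$ to the Frobenius norm.** Return to the normalization in (1). Let $A=V^{-1}$ have extreme eigenvalues $m\le M$. Then
$$
\Delta=\frac{M-m}{M+m},\qquad T^{-1}=\Omega^{1/2}A\,\Omega^{1/2},\qquad \operatorname{Tr}(\Omega A)=\operatorname{Tr}\Omega.
$$
Using $A^2\preceq(M+m)A-MmI$ and then the AM–GM inequality,
$$
\frac{\operatorname{Tr}\big(\Omega(A-I)^2\big)}{\operatorname{Tr}\Omega}\le M+m-Mm-1\le\frac{(M+m)^2}{4Mm}-1=\frac{\Delta^2}{1-\Delta^2}.
$$
Since $\|\Omega\|_{\rm op}=1/\underline\lambda$ and $\operatorname{Tr}\Omega\le p/\underline\lambda$, it follows that
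$$
\|T^{-1}-\Omega\|_F^2\le\|\Omega\|_{\rm op}\,\|(A-I)\Omega^{1/2}\|_F^2\le\frac p{\underline\lambda^2}\,\frac{\Delta^2}{1-\Delta^2}. \tag{6}
$$

**The constants.** Let $t=\min\{\theta^2/2-\ln2,\ n/200\}$. The claimed failure probability is $e^{-t}$, so we may assume $t>0$. Put $L=p\ln100+t$. From $p\ge2$, $n\ge1000p$ and $\theta^2\ge1.38+2t$, we get
$$
\frac L{5\theta^2p}+\frac{50L}n\le\frac{4.61+t/2}{6.9+10t}+0.231+\frac{50t}n<1. \tag{7}
$$
Indeed, the middle expression is at most $0.669+0.231+0.025$ if $t\le1$, and at most $0.303+0.231+0.25$ if $t\ge1$.

In particular $n>50L$, so $\delta^2=20L/(n-30L)$ defines a number $\delta\in(0,1)$. It satisfies $n\delta^2/(20+30\delta^2)=L$. By Theorem 1, $\Delta<\delta$ except with probability at most $e^{-t}$. When $\Delta<\delta$, (7) gives
$$
\frac{\Delta^2}{1-\Delta^2}\le\frac{20L}{n-50L}\le\frac{100\,\theta^2p}n .
$$
Substituting into (6) proves the theorem. $\blacksquare$

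**Remark (operator norm).** The normalization in (1) forces $m\le1\le M$, as does the alternative normalization $\operatorname{Tr}T=\operatorname{Tr}\Theta$. Hence $\|A-I\|_{\rm op}\le M/m-1=2\Delta/(1-\Delta)$. For $0<\varepsilon\le1$, Theorem 1 with $\delta=\varepsilon/3$ gives
$$
\mathbb P\big(\|\Theta^{1/2}T^{-1}\Theta^{1/2}-I\|_{\rm op}>\varepsilon\big)\le100^p\,e^{-n\varepsilon^2/210}.
$$
Rescaling individual samples does not affect (1), so this holds for every centered elliptical distribution with no atom at the origin. It is the sample-complexity theorem of [5], with explicit constants.

## 4. Proof of Proposition 3

This section is not used in the proofs above. Let $g_1,\dots,g_n$ be independent standard Gaussian vectors in $\mathbb R^p$, and put $S=\frac1n\sum_i g_ig_i^\top$. Let $p\to\infty$ with $p/n=y\in(0,1)$ fixed. We use two known facts, in which all limits are in probability.

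1. Tyler's estimator of this sample, normalized to have trace $p$, has the form $\widehat\Sigma=\frac1n\sum_i \widehat w_i\,g_ig_i^\top$ with $\max_i|\widehat w_i-1|\to0$. This is due to Zhang, Cheng and Singer [6]. A corrected proof is given by Romanov, Kur and Nadler [7, Theorem 2].

2. The spectral distribution of $S$ tends to the Marchenko–Pastur law [8], and $\lambda_{\min}(S)\to(1-\sqrt y)^2>0$ [9]. Consequently $\frac1p\operatorname{Tr}S^{-1}\to(1-y)^{-1}$ and $\frac1p\operatorname{Tr}S^{-2}\to(1-y)^{-3}$.

By the first fact, $(1-o(1))S\preceq\widehat\Sigma\preceq(1+o(1))S$. The ratios of corresponding eigenvalues thus tend to one uniformly, so both trace limits also hold for $\widehat\Sigma$.

Take $\Theta=I$ and $x_i=g_i/|g_i|$. Then $T^{-1}=p\,\widehat\Sigma^{-1}/\operatorname{Tr}\widehat\Sigma^{-1}$, and hence
$$
\frac1p\|T^{-1}-I\|_F^2=\frac{p\operatorname{Tr}\widehat\Sigma^{-2}}{(\operatorname{Tr}\widehat\Sigma^{-1})^2}-1\ \longrightarrow\ \frac y{1-y}.
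$$
For $n=1.005p$ this limit is $200$.

On the other hand, (SW) with $\theta=1.4$ bounds the same quantity by
$$
\frac{196(p+2)^2}{pn}\ \longrightarrow\ 196y<196.
$$
The probability that this bound holds therefore tends to $0$. The probability guaranteed by (SW) tends to $1-2e^{-0.98}>0.24$, a contradiction. $\blacksquare$
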